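\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\thepart}{\Roman{part}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\HT}{\mathrm{HTHT}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The hybrid trilinear Hilbert transform]{A short proof of the boundedness of the hybrid trilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benea, Bernicot and Lie recently proved $L^p$ bounds, in a polytope of exponents, for the trilinear Hilbert transform with translations $-t$, $t+t^3$, $-t^3$. We give a short proof, which covers the whole open Banach range. The low frequency component is reduced to a product of two bilinear Hilbert transforms by a stopping time argument. The high frequency component is controlled by one elementary smoothing inequality and a monotone trace energy. From time-frequency analysis we use only the classical size lemma.
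\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{hybrid trilinear Hilbert transform}
\[
\HT(f_1,f_2,f_3)(x)=\mathrm{p.v.}\int_\R f_1(x-t)\,f_2(x+t+t^3)\,f_3(x-t^3)\,\frac{dt}t .
\]
Its name refers to two features that usually occur separately:
\begin{itemize}
\item \emph{modulation invariance}: its modulus does not change when all three inputs are multiplied by the same character;
\item \emph{curvature}: the translations are linear functions of a point on the curve $(t,t^3)$.
\end{itemize}
The main theorem of Benea, Bernicot and Lie \cite{BBL} bounds $\HT$ from $L^{p_1}\times L^{p_2}\times L^{p_3}$ to $L^p$, where $\frac1p=\sum\frac1{p_i}$, when $(\frac1{p_1},\frac1{p_2},\frac1{p_3})$ lies in the interior $\mathbf D$ of the convex hull of
\[
(0,\tfrac34,\tfrac14),\ (0,\tfrac12,\tfrac12),\ (\tfrac12,\tfrac12,0),\ (\tfrac12,0,\tfrac12),\ (0,\tfrac34,0),\ (0,\tfrac12,0),\ (\tfrac14,\tfrac34,0).
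\]
Our aim is a much shorter proof, which also enlarges the range.

\subsection{Main result}

\begin{theorem}\label{main}
Let $1<p_1,p_2,p_3<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}+\frac1{p_3}<1$. Then, for Schwartz functions,
\[
\|\HT(f_1,f_2,f_3)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p_3}.
\]
\end{theorem}

\begin{remark}[\textsf{Scope}]
The range contains $\mathbf D$ and is strictly larger: it includes $p_1=p_2=p_3=5$, for instance. The possibility of a larger range is anticipated in \cite{BBL}. A corollary stated there extends the theorem to other powers of $t$ and other coefficients; we do not treat that extension.
\end{remark}

\subsection{Main ideas and structure of the paper}

In Section \ref{s:dec} a change of variables writes the dual form as a pairing, along a curve, of two bilinear expressions. We test it on functions dominated by indicator functions, and allow a logarithmic loss in the ratio of the measures of the sets. Error terms can then be estimated crudely, by the measure of the largest set. Section \ref{s:tf} collects the bilinear estimates.

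\emph{Part I: the low frequency component.} This reduces to a sum $\sum\int B_jB_l'$ over a triangular set of pairs of scales, where $B_j$ and $B'_l$ are pieces of two bilinear Hilbert transforms. Over all pairs, the sum would be bounded by H\"older's inequality. We remove the restriction with a \emph{clock}, which advances whenever the partial sums of some tree move. Pairs of scales between which the clock has advanced are separated by a Fourier integral, at logarithmic cost. For the other pairs, the partial sums of every tree are uniformly small.

\emph{Part II: the high frequency component.} A single smoothing inequality, valid in all regimes, follows from linearization, the Cauchy--Schwarz inequality and a polynomial identity. To sum over scales, we use a trace energy to discard the frequency intervals on which $f_1$ and $f_2$ are both small. Few intervals remain near each point, and the smoothing inequality applies to each of them.

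The proof uses no tree selection for super-Heisenberg tiles, no maximal Bessel inequality, no sparse--uniform dichotomy, and no estimate for the Biest or the bilinear Hilbert--Carleson operator.

\subsection{Background and sources}

The closest work is \cite{BBL}. We follow it in splitting off the stationary frequencies, in seeking decay in the smaller of the scale and oscillation parameters, and in playing this decay against a polynomial bound. Our change of variables is an exact version of a frequency substitution used there and in \cite{MTT}.

The linearization in Section \ref{s:single} and its joint Fourier coefficients come from \cite{BBLV,HL,BBL}. Reducing a smoothing inequality to a sublevel set estimate is also the method of \cite{CDR}.

The clock is a form of the Rademacher--Menshov argument, which was used for multi-frequency problems by Bourgain \cite{Bo} and Lacey \cite{La}; see also \cite{DTT}. Lemma \ref{marks} is a dyadic form of the $\varepsilon$-approximation of Varopoulos and Garnett \cite[Chapter VIII]{Ga}.

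Telescoping of quartic energies is due to Kova\v c \cite{Ko} and Durcik \cite{Du}; see also \cite{DKST}. The idea of taking a fractional power of a Gram operator, and of alternating between $RR^*$ and $R^*R$, comes from the preprint \cite{OA}. We use no result of that preprint.

For the first of our two bilinear expressions, the shifted estimate in Section \ref{s:tf} is a theorem of Becker and Durcik \cite{BD}. We need it for other slopes too, so we include a proof.

\section{A preliminary decomposition: the two main components}\label{s:dec}

\subsection{Notation}

The \emph{spectrum} of a function is the support of its Fourier transform. We write $D=-\ii\partial$, $M$ for the Hardy--Littlewood maximal operator, and $\langle g\rangle_I$ for the average of $g$ on $I$. A dyadic interval has \emph{scale} $j$ if its length is $2^{-j}$. The Poisson kernel is $w_t(x)=t/(\pi(t^2+x^2))$, so that $w_t*w_{t'}=w_{t+t'}$, and $w=w_1$.

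A \emph{bump} is a smooth function with compact support in $\R\setminus\{0\}$. In a family of bumps, the support and the bounds on derivatives are uniform. For a bump $\psi$ put $\psi_j=\psi(2^{-j}\cdot)$. We fix an even $\psi$, supported in $\frac12\le|\eta|\le2$, with $\sum_j\psi_j=1$ away from $0$.

A \emph{H\"older tuple} consists of exponents $p_i\in(1,\infty)$ with $\sum1/p_i=1$. Constants may depend on it. Given sets $E_i$ of finite positive measure, put
\[
V=\prod_i|E_i|^{1/p_i},\qquad W=\max_i|E_i|,\qquad R=2W/\min_i|E_i| .
\]
Thus $V\le W\le RV$.

\begin{lemma}\label{interp}
Suppose that, for every H\"older tuple, a multilinear form is $O(V\log^CR)$ whenever $|f_i|\le\one_{E_i}$. Then it is bounded on $\prod L^{p_i}$ for every H\"older tuple.
\end{lemma}

\begin{proof}
Transferring a small amount $\theta$ of exponent from the largest set to the smallest multiplies $V$ by $(R/2)^{-\theta}$. So the form is $O(V)$ for every tuple. By multilinear Marcinkiewicz interpolation \cite{Ja}, restricted type on an open set of tuples implies strong type there.
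\end{proof}

\subsection{Preliminary decomposition}

Write $1/t=\sum_k2^k\rho(2^kt)$ with $\rho$ an odd bump. Let $\Lambda_k$ be the $k$th piece of $\int\HT(f_1,f_2,f_3)f_4$. By Fatou's lemma it suffices to bound $\Lambda=\sum_k\Lambda_k$, where $k$ runs over a finite set of nonnegative integers or a finite set of negative integers. Put
\[
F(y,s)=f_1(y-s)f_2(y+s),\qquad G(y,u)=f_3(y-3u)f_4(y-u).
\]
For $k\ge0$ set $(y,s,u)=(x+\frac{t^3}2,\,t+\frac{t^3}2,\,\frac{t^3}2)$. For $k<0$ set $(y,s,u)=(x+\frac t2,\,t^3+\frac t2,\,\frac t2)$ and exchange the names of $f_1$ and $f_3$. In both cases the product of the four functions is $F(y,s)G(y,u)$.

Let $j_k=\min(k,3k)$, $l_k=\max(k,3k)$ and $\epsilon_k=2^{j_k-l_k}=4^{-|k|}$. Using the rescaled $s$ as parameter, we get
\[
\Lambda_k=\iint F(y,2^{-j_k}s)\,G(y,2^{-l_k}\gamma_k(s))\,\rho_k(s)\,ds\,dy .
\]
Here the $\rho_k$ are odd bumps. The $\gamma_k$ are odd and uniformly smooth for $|s|\sim1$, where they satisfy
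\begin{equation}\label{curve}
\gamma_k'\sim1,\qquad\gamma_k'(s)=c_0|s|^d+O(\epsilon_k),
\end{equation}
with $(c_0,d)=(\frac32,2)$ for $k\ge0$ and $(c_0,d)=(\frac16,-\frac23)$ for $k<0$.

For a bounded symbol $\m$ let
\[
\Lambda[\m]=\int\big[\m(D_s,D_u)\,F(y,s)G(y,u)\big]_{s=u=0}\,dy .
\]
For Schwartz $f_i$, this is the integral of $\m$ against a Schwartz function, which justifies the expansions below. The symbol of $\Lambda_k$ is $\m_k(2^{-j_k}\eta_1,2^{-l_k}\eta_2)$, where
\[
\m_k(\eta)=\int e^{\ii(\eta_1s+\eta_2\gamma_k(s))}\rho_k(s)\,ds.
\]
Take a bump $\tilde\psi$ equal to $1$ on a large annulus, and write
\[
\m_k(\eta)=r_k(\eta)+\sum_{m\ge1}\m_k(\eta)\,\psi_m(\eta_1)\,\tilde\psi_m(\eta_2).
\]
On the support of $r_k$, either $|\eta|\lesssim1$ or the phase has derivative $\gtrsim|\eta|$. So the $r_k$ are uniformly Schwartz. Also $r_k(0)=\int\rho_k=0$. This gives $\Lambda=\Lambda^{lo}+\sum_k\sum_{m\ge1}\Lambda_{k,m}$, where $\Lambda^{lo}$ comes from the $r_k$ and
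\[
\Lambda_{k,m}=\iint(\psi_{j_k+m}(D_s)F)(y,2^{-j_k}s)\,(\tilde\psi_{l_k+m}(D_u)G)(y,2^{-l_k}\gamma_k(s))\,\rho_k(s)\,ds\,dy .
\]

\subsection{The two components: statements}

From now on $(p_1,\dots,p_4)$ is a H\"older tuple, $f_i\in C_c^\infty(\R)$ and $|f_i|\le\one_{E_i}$.

\begin{theorem}[\textsf{Low frequency}]\label{low}
We have $|\Lambda^{lo}|\lesssim V\log^2R$.
\end{theorem}

\begin{theorem}[\textsf{High frequency}]\label{high}
There are $c,C>0$ such that, for all $n\ge0$,
\[
\sum_{\min(|k|,m)=n}|\Lambda_{k,m}|\lesssim(1+n)^C\min(V,2^{-cn}W).
\]
\end{theorem}

Since $W\le RV$, these give $|\Lambda|\lesssim V\log^{C+2}R$. The form $\Lambda$ is continuous on $(L^4)^4$, so smoothness of the $f_i$ can be dropped by approximation. Theorem \ref{main} now follows from Lemma \ref{interp}.

\section{Bilinear estimates}\label{s:tf}

\subsection{Time-frequency terminology}

Let $H$ be a product of the same form as $F$ or $G$, built from functions $g_1,g_2$. We call its second variable $s$ in both cases. Put $\beta=(1,1,2)$ for $F$ and $\beta=(1,-3,-2)$ for $G$. Frequencies $\xi_1,\xi_2$ of $g_1,g_2$ produce the frequency $\pm(\xi_2-\beta_2\xi_1)$ in $s$. Given a family of bumps $b^{(j)}$, put
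\begin{equation}\label{Bj}
\Delta_jH=b^{(j)}(2^{-j}D_s)H,\qquad B_j(y)=\Delta_jH(y,0).
\end{equation}

Fix a small $\delta>0$ and an integer $e$ with $|e|\delta\sim1$, and let $(e_1,e_2,e_3)=(0,e,e)$. A \emph{tri-tile} $P$ of scale $j$ consists of a dyadic interval $I_P$ of scale $j$ and an integer $n_P$. Its frequency intervals $\omega_{P,i}$ have centers $2^j\delta(\beta_in_P+e_i)$ and radius $10\cdot2^j\delta$. A \emph{wave packet} on $(I,\omega)$ is a function $\phi$ with spectrum in $\omega$ and
\[
|\phi(x)|\le C_N|I|^{-1}(1+|x-c(I)|/|I|)^{-N}\quad\text{for all }N.
\]
The constants $C_N$ are fixed, but may be enlarged from line to line.

The function $B_j$ is an absolutely convergent combination, with coefficients independent of $j$, of sums
\begin{equation}\label{model}
\sum_{P\text{ of scale }j}|I_P|\,c_P\,\phi_{P,3},\qquad c_P=\langle g_1,\phi_{P,1}\rangle\langle g_2,\phi_{P,2}\rangle,
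\end{equation}
where $\phi_{P,i}$ is a wave packet on $(I_P,\frac12\omega_{P,i})$. This is the usual discretization \cite[\S4]{MTT}. At scale $0$, cut the frequency plane smoothly into squares centered at $\delta(n,\beta_2n+e)$. Expand the symbol on each square in a Fourier series, whose coefficients do not depend on $n$, and apply the sampling theorem to each product. Evaluating $\Delta_jH$ at $s=2^{-j}\tau$ instead of $0$ translates $\phi_{P,1}$ and $\phi_{P,2}$ by $O(|\tau||I_P|)$.

A \emph{tree} $T$ with top $(I_T,\xi_T)$, where $I_T$ is dyadic, is a set of tri-tiles with $I_P\subset I_T$ and $|\delta n_P-|I_P|\xi_T|\le C_0$. Here $C_0$ is a large constant. We call $P\in T$ \emph{$i$-lacunary} if $\beta_i\xi_T\notin10^3\omega_{P,i}$. The numbers $e_i/\beta_i$ differ by $\gtrsim1/\delta$, so each $P\in T$ is lacunary for at least two values of $i$.

Let $a_P$ be the supremum of $|\langle g,\phi\rangle|$ over wave packets on $(I_P,\omega_{P,i})$. For a finite set $\mathbb Q$ of tri-tiles define
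\[
\size_i(g,\mathbb Q)=\sup_{P\in\mathbb Q}a_P+\sup_{T\subset\mathbb Q}\Big(\frac1{|I_T|}\sum_{P\in T,\ i\text{-lacunary}}|I_P|a_P^2\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, on every tree
\begin{equation}\label{tree}
\sum_{P\in T}|I_P|\prod_{i=1}^3|\langle g_i,\phi_{P,i}\rangle|\lesssim|I_T|\prod_{i=1}^3\size_i(g_i,T).
\end{equation}

The following result goes back to Lacey and Thiele \cite{LT1,LT2}. See \cite[Lemmas 6.7, 6.8 and Appendix]{MTT}. For trees of any fixed aperture, see \cite[Theorem 5.1]{DT} and \cite[\S\S3--4]{CDO}.

\begin{theorem}[\textsf{Size lemma}]\label{size}
Let $\mathbb Q$ be finite and $i\in\{1,2,3\}$.
\begin{enumerate}
\item[(a)] If $|g|\le\one_E$, then $\size_i(g,\mathbb Q)\lesssim\sup_{P\in\mathbb Q}\inf_{I_P}M\one_E$.
\item[(b)] If $g\in L^2$ and $\sigma>0$, one can remove from $\mathbb Q$ trees with $\sum|I_T|\lesssim\sigma^{-2}\|g\|_2^2$ so that the rest has size at most $\sigma$.
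\end{enumerate}
\end{theorem}

\begin{lemma}\label{local}
Let $|g|\le\one_E$. One can reduce the size to $O(\sigma)$ by removing trees with either of the following properties.
\begin{enumerate}
\item[(a)] $I_T\subset J$ and $\sum|I_T|\lesssim\sigma^{-2}|J|$, if all $I_P$ lie in a dyadic interval $J$.
\item[(b)] $\|\sum\one_{I_T}\|_r\lesssim_r\sigma^{-2}|E|^{1/r}$ for all $1\le r<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p(x)=1+|x-c(J)|^2/|J|^2$. Then $\langle g,\phi\rangle=\langle g/p,p\phi\rangle$, and $p\phi$ is again a wave packet. Apply Theorem \ref{size}(b) to $g/p$.

(b) Apply Theorem \ref{size}(b). The maximal dyadic intervals $J$ contained in more than $C\sigma^{-2}$ of the tops have total length at most $|E|$. Put back the trees whose tops lie in one of them. The tops of the other trees overlap at most $C\sigma^{-2}$ times. Repeat inside each $J$, using (a); the new intervals have total length at most $|J|/2$. Continue in this way.

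The counting function of generation $n$ is $O(\sigma^{-2})$ and has integral $O(2^{-n}\sigma^{-2}|E|)$, which gives the $L^r$ bound. The tri-tiles left behind by the step for a given $J$ have size $O(\sigma)$. The intervals $J$ contained in any dyadic $I$ have total length at most $2|I|$. So the tri-tiles left behind by all the steps together have size $O(\sigma)$.
\end{proof}

\subsection{Shifted estimates}

\begin{proposition}\label{shift}
Let $\tau_{i,j}$ be integers with $|\tau_{i,j}|\le\tau$. For $P$ of scale $j$, let $\phi_{P,i}$ be a wave packet on $(I_P+\tau_{i,j}|I_P|,\omega_{P,i})$. Then, for every H\"older triple $(q_1,q_2,q_3)$,
\[
\sum_P|I_P|\prod_{i=1}^3|\langle g_i,\phi_{P,i}\rangle|\lesssim\log^C(2+\tau)\prod_{i=1}^3\|g_i\|_{q_i}.
\]
\end{proposition}

\begin{proof}
Let $K=\log(2+\tau)$. The shifts of the dyadic subintervals of a dyadic $J$ lie in $O(K)$ dyadic intervals of length $|J|$. Indeed, the subintervals shorter than $|J|/\tau$ stay in $3J$, and each of the other $O(K)$ scales moves rigidly. So each shift, and its inverse, takes a tree into $O(K)$ trees with the same $\xi_T$ and $|I_T|$. Hence \eqref{tree} holds with a factor $K^3$ and with the sizes of the shifted collections.

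By Lemma \ref{interp} we may assume that the sum is finite and $|g_i|\le\one_{E_i}$. Say $E_1$ is the smallest set. Let $\Omega_m=\{M\one_{E_1}>2^{-m}\}$. For $m\ge1$, let $\mathbb Q_m$ consist of the $P$ whose first shifted interval lies in $\Omega_m$ but not in $\Omega_{m-1}$. On $\mathbb Q_m$ the first size is $O(2^{-m})$ and the others are $O(1)$, by Theorem \ref{size}(a). All the shifted intervals lie in a union of disjoint dyadic intervals of total length $O(K2^m|E_1|)$.

Apply Theorem \ref{size}(b), or Lemma \ref{local}(a) in each of these intervals, with $\sigma=\frac12,\frac14,\dots$. This splits $\mathbb Q_m$ into levels $n\ge0$. On level $n$ all three sizes are $O(2^{-n})$, and the tri-tiles lie in trees of total length $O(K^24^n\min(W,2^m|E_1|))$. The sum is therefore at most a constant times
\[
K^5\sum_{m,n}2^{-\max(m,n)}\min(W,2^m|E_1|)\lesssim K^5|E_1|\log^2R\le K^5V\log^2R.\qedhere
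\]
\end{proof}

Call $(\mu_j)$ \emph{admissible} if $\|\mu_j\|_\infty\lesssim1$ and $\mu_j$ has spectrum in $[-2^j\delta,2^j\delta]$. In that case $\mu_j\phi_{P,3}$ in \eqref{model} is a wave packet on $(I_P,\omega_{P,3})$. Let $\frac1q=\frac1{q_1}+\frac1{q_2}<1$ and $|\tau_j|\le\tau$. Proposition \ref{shift} and Khintchine's inequality give
\begin{align}
\Big\|\sum_j\mu_jB_j\Big\|_q&\lesssim\|g_1\|_{q_1}\|g_2\|_{q_2},\label{bht}\\
\Big\|\Big(\sum_j|\Delta_jH(\cdot,2^{-j}\tau_j)|^2\Big)^{1/2}\Big\|_q&\lesssim\log^C(2+\tau)\|g_1\|_{q_1}\|g_2\|_{q_2}.\label{sq}
\end{align}

\part{Treatment of the low frequency component}

\section{Reduction to a triangular sum}

Let $\kappa(j)=\max(3j,j/3)$, so that $l_k=\kappa(j_k)$.

\begin{theorem}[\textsf{Triangular sum}]\label{tri}
Let $B_j$ and $B_l'$ be defined by \eqref{Bj} from $F$ and $G$ respectively, with only finitely many nonzero. Then
\[
\Big|\sum_{l>\kappa(j)}\int B_jB_l'\Big|\lesssim V\log^2R .
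\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{low}]
The symbol of $\Lambda^{lo}$ is $\m(\eta)=\sum_kr_k(2^{-j_k}\eta_1,2^{-l_k}\eta_2)$. Since $r_k(0)=0$, both $\m^1(\eta_1)=\m(\eta_1,0)$ and $\m^2(\eta_2)=\m(0,\eta_2)$ are Mikhlin symbols. Almost everywhere,
\[
\m=\m^1+\sum_{l>\kappa(j)}(\m^2-\m^1)\,\psi_j(\eta_1)\psi_l(\eta_2)+\sum_{j,l}\mathfrak e_{jl}.
\]
Here $\mathfrak e_{jl}=(\m-\m^1)\psi_j(\eta_1)\psi_l(\eta_2)$ if $l\le\kappa(j)$, and $\m^2$ replaces $\m^1$ if $l>\kappa(j)$. The first term is $O(V)$ by \eqref{bht} and H\"older's inequality. The second is covered by Theorem \ref{tri}.

Suppose $l\le\kappa(j)$. The contribution of $r_k$ to $\mathfrak e_{jl}(2^j\eta_1,2^l\eta_2)$, and to any of its derivatives, is $O(2^{l-l_k}(1+2^{j-j_k})^{-10})$. These sum to $O(2^{l-\kappa(j)})$. The case $l>\kappa(j)$ is symmetric and gives $O(2^{j-\kappa^{-1}(l)})$. Passing to kernels, we find that $|\Lambda[\mathfrak e_{jl}]|$ is at most a constant times
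\[
2^{-|l-\kappa(j)|/3}\iiint|\tilde\psi_j(D_s)F(y,2^{-j}\tau)|\,|\tilde\psi_l(D_u)G(y,2^{-l}\tau')|\,w(\tau)w(\tau')\,dy\,d\tau\,d\tau'.
\]
By Schur's test and \eqref{sq}, the sum over $j,l$ is $O(V)$.
\end{proof}

\section{Proof of Theorem \ref{tri}}

\subsection{Reduction to one level}

We may replace $B_j$ by a model sum \eqref{model} over a finite set of tri-tiles with $c_P\neq0$. Apply Lemma \ref{local}(b) to $f_1$ and $f_2$ with $\sigma=\frac12,\frac14,\dots$. This splits the set into levels $\mathbb P_n$, $n\ge0$. On $\mathbb P_n$ both sizes are $O(2^{-n})$, and $\mathbb P_n$ is a disjoint union of trees with
\begin{equation}\label{count}
\Big\|\sum_T\one_{I_T}\Big\|_r\lesssim_r4^nW^{1/r}\qquad(1\le r<\infty).
\end{equation}
Split each tree in two, so that either all or none of its tri-tiles are $3$-lacunary. We call these trees lacunary and non-lacunary.

Fix $n$. Let $U_j$ be the part of \eqref{model} that comes from $\mathbb P_n$, and let $\frac1q=\frac1{p_1}+\frac1{p_2}$. For admissible $(\mu_j)$ we have
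\begin{equation}\label{U}
\Big\|\sum\mu_jU_j\Big\|_q\lesssim|E_1|^{1/p_1}|E_2|^{1/p_2},\qquad\Big\|\sum\mu_jU_j\Big\|_2\lesssim2^{-n}W^{1/2}.
\end{equation}
The first bound is Proposition \ref{shift}. For the second, pair with $g\in L^2$ and split $\mathbb P_n$ according to the size $2^{-m}$ of $g$. Then \eqref{tree} and Theorem \ref{size}(b) give the bound
\[
\sum_{m\in\Z}4^{-n}2^{-m}\min(4^nW,4^m\|g\|_2^2)\lesssim2^{-n}W^{1/2}\|g\|_2 .
\]
Also $\|B_l'\|_\infty\lesssim1$. Bessel's inequality gives $\sum_{I_P=I}|c_P|\lesssim1$ for each $I$, so $\|U_j\|_\infty\lesssim1$.

Put $Z=2^nR$, so that $W/Z\le\min(V,2^{-n}W)$. We shall prove
\begin{equation}\label{goal}
\Big|\sum_{l>\kappa(j)}\int U_jB_l'\Big|\lesssim\min(V,2^{-n}W)\log Z .
\end{equation}
Summing over $n$ then proves Theorem \ref{tri}.

\subsection{Marking the intervals of a tree}

Fix a tree $T$. Let $U_{T,j}$ be its part of $U_j$, and put
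\[
\tilde U_j=e^{-\ii\beta_3\xi_Ty}U_{T,j},\qquad a_j(y)=\sum_{P\in T\text{ of scale }j}|c_P|(1+2^j|y-c(I_P)|)^{-10},
\]
and $\chi_T(y)=(1+|y-c(I_T)|/|I_T|)^{-2}$. Then
\[
|\tilde U_j|+2^{-j}|\tilde U_j'|\lesssim a_j\lesssim\chi_T,\qquad\text{and}\qquad\sum_ja_j\lesssim\chi_T^2\ \text{ outside }3I_T.
\]
The sizes of $f_1,f_2$ are bounded. So for every dyadic $J$,
\begin{equation}\label{carl}
\sum_{2^{-j}\le|J|}\int_Ja_j^r\lesssim|J|.
\end{equation}
Here $r=2$ if $T$ is lacunary. Otherwise $r=1$, because the tri-tiles are then both $1$- and $2$-lacunary.

\begin{lemma}\label{marks}
Let $0<\sigma<1$. One can mark dyadic intervals in $C\sigma^{-1}I_T$, of length at most $|I_T|$, so that:
\begin{enumerate}
\item[(a)] the marked subintervals of any dyadic $J$ have total length $O(\sigma^{-2}|J|)$;
\item[(b)] $|\sum_{i=j}^{j'}U_{T,i}(y)|\lesssim\sigma$ if $y$ lies in no marked interval of scale in $[j,j']$.
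\end{enumerate}
\end{lemma}

\begin{proof}
Outside $\sigma^{-1}I_T$, (b) is trivial. Mark the dyadic intervals of length $|I_T|$ that meet $\sigma^{-1}I_T$. We shall attach a number $z_I$ to each of their dyadic subintervals. Working downwards, mark $I$ if $|z_I-z_{I^*}|>\sigma$, where $I^*$ is the smallest marked interval strictly containing $I$.

If $T$ is non-lacunary, let $z_I$ be the sum of $\sup_{I'}|\tilde U_i|$ over the dyadic $I'\supseteq I$, where $i$ is the scale of $I'$. Then (b) is clear, and (a) follows from \eqref{carl} with $r=1$.

If $T$ is lacunary, let $v=\sum_i\tilde U_i$ and $z_I=\langle v\rangle_I$. For $I$ of scale $j$ put
\[
\theta_I=\sup_I\Big(|\tilde U_j|+\Big|\sum_{i\le j}\tilde U_i-z_I\Big|\Big).
\]
For $i\le j$, the oscillation of $\tilde U_i$ on $I$ is $O(2^{i-j}\sup_Ia_i)$. For $i>j$, lacunarity gives $\tilde U_i$ a primitive of size $O(2^{-i}a_i)$, so $|\langle\tilde U_i\rangle_I|\lesssim2^{j-i}\max_{\partial I}a_i$. Since $a_i$ is roughly constant on intervals of scale $i$,
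\[
\theta_I\lesssim\sum_i2^{-|i-j|/2}\langle a_i^2\rangle_I^{1/2}.
\]
By \eqref{carl}, it follows that $\sum_{I\subset J}|I|\theta_I^2\lesssim|J|$.

If $\hat I$ is the parent of $I$, then $|z_I-z_{\hat I}|\le\theta_I+\theta_{\hat I}$. Hence $\int_J|v-z_J|^2\lesssim|J|$, and orthogonality of martingale increments gives (a). Finally, mark also the intervals with $\theta_I>\sigma$. This preserves (a), and (b) holds with the bound $4\sigma$.
\end{proof}

\subsection{The clock}

Mark the intervals of all the trees, with $\sigma=Z^{-12}$, and let $A=Z^{40}$. Define
\[
\tilde t_i(y)=\sum_{I\text{ marked, of scale }i}\Big(1+\frac{|y-c(I)|^2}{A^2|I|^2}\Big)^{-1},\qquad t_i=\frac{4\tilde t_i}{1+\tilde t_i}.
\]
The \emph{clock} is $\Sigma_j=\sum_{i\le j}t_i$, and we put $\Sigma=\sup_j\Sigma_j$. We have $t_i\ge1$ on the marked intervals of scale $i$. Moreover,
\begin{equation}\label{ti}
t_i\le4,\qquad|t_i^{(r)}|\lesssim(2^i/A)^rt_i\ \ (r=1,2),\qquad t_i(y+z)\lesssim(1+2^i|z|)^2t_i(y).
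\end{equation}
For $g\ge0$, Lemma \ref{marks}(a) gives
\[
\int g\Sigma\lesssim A\sum_{I\text{ marked}}|I|\inf_IMg\lesssim A\sigma^{-2}\sum_T\int_{C\sigma^{-1}I_T}Mg\lesssim A\sigma^{-3}\int\Big(\sum_T\one_{I_T}\Big)MMg .
\]
By \eqref{count} and duality, $\|\Sigma\|_r\lesssim_rZ^{78}W^{1/r}$ for $1\le r<\infty$.

Let $l'$ be the largest $j$ with $\kappa(j)<l$. Then $l-l'>\frac23|l|$. For $\theta\in\R$ put
\[
X_\theta=\sum_je^{-\ii\theta\Sigma_{j-1}}U_j,\qquad Y_\theta=\sum_le^{\ii\theta\Sigma_{l'}}B'_l .
\]

\begin{lemma}\label{XY}
Up to a factor $O(1+\theta^2)$, the function $X_\theta$ obeys the bounds \eqref{U}, and $Y_\theta$ obeys the bounds \eqref{bht} with $\|f_i\|_r$ replaced by $|E_i|^{1/r}$.
\end{lemma}

\begin{proof}
Let $h_j=e^{\pm\ii\theta\Sigma_{j_0}}$ with $j_0\le j$. By \eqref{ti},
\[
|h_j''|\lesssim(1+\theta^2)A^{-2}2^j\sum_{i\le j}2^it_i.
\]
Convolve $h_j$ with an even Schwartz kernel of integral one and spectrum in $[-2^j\delta,2^j\delta]$. This gives an admissible sequence $\mu_j$. By Taylor's formula and \eqref{ti},
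\[
\sum_j|h_j-\mu_j|\lesssim(1+\theta^2)A^{-2}\sum_j\sum_{i\le j}2^{i-j}t_i\lesssim(1+\theta^2)A^{-2}\Sigma .
\]
Since $U_j$ and $B_l'$ are bounded, the error has $L^r$ norm $O((1+\theta^2)Z^{-2}W^{1/r})$. This is within each of the stated bounds, because $Z=2^nR$.
\end{proof}

Take a smooth $\Phi$ with $\Phi=0$ on $(-\infty,\frac12]$ and $\Phi=1$ on $[1,\infty)$, and let $\Theta=1-\Phi$. The clock is nondecreasing, so at every point
\begin{equation}\label{split}
\one_{l>\kappa(j)}=\Phi(\Sigma_{l'}-\Sigma_{j-1})+\one_{j\le l'}\,\Theta(\Sigma_{l'}-\Sigma_{j-1}).
\end{equation}

\subsection{Scales separated by the clock}

Write $\Phi=\sum_{m\ge0}\Phi_m$, where $\Phi_m(x)=\Phi(2^{-m}x)-\Phi(2^{-m-1}x)$ is supported in $[2^{m-1},2^{m+1}]$. By Fourier inversion, the contribution of $\Phi_m$ to \eqref{goal} is
\[
\frac1{2\pi}\int\widehat{\Phi_m}(\theta)\int_{\{\Sigma\ge2^{m-1}\}}X_\theta Y_\theta\,dy\,d\theta .
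\]
We have $\int|\widehat{\Phi_m}|(1+\theta^2)^2\,d\theta\lesssim1$ and $|\{\Sigma\ge2^{m-1}\}|\lesssim2^{-m}Z^{78}W$. Use Lemma \ref{XY} and H\"older's inequality with exponents $(q,q')$, $(2,2)$ and $(2,4,4)$. This bounds the contribution by a constant times
\[
\min\big(V,\ 2^{-n}W,\ (2^{-m}Z^{78})^{1/4}W\big).
\]
The sum over $m$ is within \eqref{goal}.

\subsection{Scales not separated by the clock}

The second term of \eqref{split} contributes $\sum_T\sum_l\int h_lB_l'$, where
\[
h_l=\sum_{j\le l'}\Theta(\Sigma_{l'}-\Sigma_{j-1})\,U_{T,j}.
\]
We show that each tree contributes $O(\sigma^{1/4}|I_T|)$. The total is then $O(Z^{-3}4^nW)=O(W/Z)$, which completes the proof of \eqref{goal}.

Note that $h_l=0$ unless $2^{-l}\le|I_T|$. If the $j$th weight is nonzero at $y$, then $\sum_{i=j}^{l'}t_i(y)<1$. So $y$ lies in no marked interval of scale in $[j,l']$. The weights have bounded variation in $j$. Summation by parts and Lemma \ref{marks}(b) therefore give
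\[
|h_l|\lesssim\min(\sigma,\chi_T^2)\le\sigma^{1/2}\chi_T .
\]
The same holds with $\Theta'$ in place of $\Theta$. Using this, $|\Sigma_j'|\lesssim2^j$ and $\sum_{j\le l'}2^ja_j\lesssim2^{l'}\chi_T$, we obtain
\[
|(e^{-\ii\beta_3\xi_Ty}h_l)'|\lesssim2^{l'}\chi_T.
\]

Let $\pi_l$ be a smooth projection onto the frequencies within $c2^l$ of $\beta_3\xi_T=2\xi_T$, with $c$ small. The last two bounds give
\[
\sum_l\|h_l-\pi_lh_l\|_1\lesssim|I_T|\sum_l\min(\sigma^{1/2},2^{l'-l})\lesssim\sigma^{1/4}|I_T|.
\]
Since $B'_l$ is bounded, it remains to consider $\int(\pi_lh_l)B_l'$.

In this integral the frequencies of $f_3,f_4$ satisfy $|\xi_3+\xi_4+2\xi_T|\le c2^l$ and $|3\xi_3+\xi_4|\sim2^l$. Hence $|\xi_3-\xi_T|\sim|\xi_4+3\xi_T|\sim2^l$. So we may replace $f_3,f_4$ by Littlewood--Paley pieces $f_{3,l},f_{4,l}$ centered at $\xi_T$ and $-3\xi_T$. As $|\pi_lh_l|\lesssim\sigma^{1/2}\chi_T$,
\[
\sum_l\Big|\int(\pi_lh_l)B_l'\Big|\lesssim\sigma^{1/2}\sum_{2^{-l}\le|I_T|}\int(|f_{3,l}|^2+|f_{4,l}|^2)\chi_T\lesssim\sigma^{1/2}|I_T|.
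\]
The last step is the Carleson measure estimate for bounded functions. \qed

\part{Treatment of the high frequency component}

\section{The single scale estimate}\label{s:single}

Write $\gamma,\rho,\epsilon$ for $\gamma_k,\rho_k,\epsilon_k$. Put
\[
\|g\|_w^2=\int|g|^2w,\qquad\|G\|_*^2=\iint|G(y,u)|^2w(y)w_\epsilon(u)\,dy\,du .
\]
Translation by $v$ changes these norms by at most a power of $1+|v|$ and of $1+|v|/\epsilon$, respectively. In particular, convolutions with rapidly decaying kernels at scales at most $\epsilon$ are bounded for $\|\cdot\|_*$. In this section $F$ and $G$ are built from functions $g_1,\dots,g_4$.

\begin{proposition}[\textsf{Smoothing}]\label{smooth}
Let $\chi$ be a Schwartz function, and let $L$ be large with $L^3\le\min(\lambda,1/\epsilon)$. Suppose that $g_1,g_2$ are bounded by $1$ and have spectrum in $\{|\xi|\lesssim\lambda\}$. Suppose that $g_3$ has spectrum in $\{|\xi|\sim\lambda/\epsilon\}$. Then
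\[
\Big|\iint\chi(y)F(y,s)G(y,\epsilon\gamma(s))\rho(s)\,ds\,dy\Big|\lesssim L^{-c}\min(\|g_1\|_w,\|g_2\|_w)\,\|G\|_* .
\]
\end{proposition}

\begin{proof}
Call the integral $\mathcal I$. By a partition of unity and a reflection, we may assume that $\chi$ is supported in $[-1,1]$ and $\rho$ in an interval $S\subset(0,\infty)$. Normalize $\|G\|_*=1$, and partition $[-1,1]$ into intervals $Q$ of length $\epsilon$. Then
\begin{equation}\label{Q}
\epsilon^{-1}\sum_Q\|g_3\|_{L^2(CQ)}^2\|g_4\|_{L^2(CQ)}^2\lesssim1 .
\end{equation}

\emph{Step 1: it suffices to prove $|\mathcal I|\lesssim L^{-c}$.} Write $\mathcal I=\int g_2\Gamma$, where $\Gamma$ has bounded support. Along a line $y+s=\mathrm{const}$, the arguments of $g_3,g_4$ move at speed $\sim1$ and stay within $O(\epsilon)$ of $y$. So
\[
|\Gamma|\lesssim\sum_Q\|g_3\|_{L^2(CQ)}\|g_4\|_{L^2(CQ)}\lesssim1
\]
by \eqref{Q}. Let $\pi$ be an even smooth projection onto $\{|\xi|\lesssim\lambda\}$ that fixes $g_2$. Then $|\pi\Gamma|\lesssim w$. The bound $L^{-c}$ for all bounded $g_2$ with such spectrum gives $\|\pi\Gamma\|_1\lesssim L^{-c}$. Hence $|\mathcal I|=|\int g_2\,\pi\Gamma|\lesssim L^{-c/2}\|g_2\|_w$. The argument for $g_1$ is the same.

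\emph{Step 2: linearization.} Let $h=L/\lambda$. Let $\phi\ge0$ be smooth and even, with support in $[-1,1]$ and integral one. Use the variables $x=y-\epsilon\gamma(s)$ and $s$. Translate them by $(\epsilon hz,hv)$ and average against $\phi(z)\phi(v)$. Now make three changes.
\begin{itemize}
\item Freeze $\chi\rho$, at relative cost $h$.
\item Freeze the first argument of $F$, at relative cost $\lambda\epsilon h=\epsilon L$.
\item In $g_3$, replace $\gamma(s+hv)$ by $\gamma(s)+hv\gamma'(s)$, at relative cost $\lambda h^2=L^2/\lambda$.
\end{itemize}
By Bernstein's inequality, each error is pointwise $O(L^{-1}g_3^*|g_4|)$. Here $g_3^*$ is a rapidly decaying average of $|g_3|$ at scale $\epsilon/\lambda$. By the Cauchy--Schwarz inequality, the errors integrate to $O(1/L)$.

Let $\phi_4=\phi$, and let $\phi_3\in C_c^\infty$ equal $1$ on a large interval. For $i=3,4$ define
\[
\Gamma_i(x,\theta)=\int g_i(x+\epsilon hz)\phi_i(z)e^{-\ii\theta z}dz,\qquad J(y,s,\theta)=\int F(y,s+hv)\phi(v)e^{-\ii\theta v}dv .
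\]
With $u=\epsilon\gamma(s)$, the argument of $g_3$ is now $y-3u+\epsilon h(z-2\gamma'(s)v)$. Fourier inversion gives
\[
|\mathcal I|\lesssim L^{-1}+\int_\R\int_{-1}^1\int_S|\Gamma_3(y-3u,\theta)\,\Gamma_4(y-u,-\theta)\,J(y,s,2\gamma'(s)\theta)|\,ds\,dy\,d\theta .
\]
Unless $|\theta|\sim L$, the spectrum of $g_3$ bounds $|\Gamma_3|$ by $(L+|\theta|)^{-10}$ times a rapidly decaying average of $|g_3|$ at scale $\epsilon h$. So we may restrict to $|\theta|\sim L$.

The map $(y,s)\mapsto(y-3u,y-u)$ takes $Q\times S$ injectively into $CQ\times CQ$, with Jacobian $\sim\epsilon$. Apply the Cauchy--Schwarz inequality in $(y,s)$ and then in $\theta$, and use Plancherel's theorem. This bounds the part with $y\in Q$ by a constant times
\[
\epsilon^{-1/2}\|g_3\|_{L^2(CQ)}\|g_4\|_{L^2(CQ)}\sup_{|\theta|\sim L}\Big(\int_Q\int_S|J(y,s,2\gamma'(s)\theta)|^2\,ds\,dy\Big)^{1/2}.
\]
Sum over $Q$ using \eqref{Q}. By \eqref{curve} we may replace $\gamma'(s)$ by $c_0s^d$, at cost $O(\epsilon L)$. It remains to prove that
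\begin{equation}\label{J}
\int_{-1}^1\int_S|J(y,s,\vartheta(y)s^d)|^2\,ds\,dy\lesssim L^{-c}
\end{equation}
for every step function $\vartheta$ with $|\vartheta|\sim L$.

\emph{Step 3: removing $g_1$ and $g_2$.} Expand the square and translate $s$ by $O(h)$. Up to $O(Lh)=O(1/L)$, the left side of \eqref{J} equals
\[
\int(\phi*\phi)(v)\int_{-1}^1\int_SF(y,s+hv)\overline{F(y,s)}\,e^{-\ii v\vartheta(y)s^d}\,ds\,dy\,dv .
\]
For each $v$, the product $F(y,s+hv)\overline{F(y,s)}$ is a bounded function of $y-s$ times a bounded function of $y+s$. Remove these by two applications of the Cauchy--Schwarz inequality, and then integrate in $v$. The fourth power of the expression is $\lesssim\int(1+|\Psi|)^{-1}\,dy\,ds\,dp\,dq$, where
\begin{gather*}
\Psi=\sum_{i=1}^4\vartheta_is_i^d,\qquad(s_1,s_2,s_3,s_4)=(s,\ s+p,\ s-q,\ s+p-q),\\
(\vartheta_1,\vartheta_2,\vartheta_3,\vartheta_4)=(\vartheta(y),\ -\vartheta(y+p),\ -\vartheta(y+q),\ \vartheta(y+p+q)).
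\end{gather*}
The domain is bounded, and on it all $s_i$ lie in $S$.

\emph{Step 4: the sublevel set.} Let $\mu=L^{-1/14}$. It suffices to show that $\{|\Psi|\le\mu^7L\}$ has measure $O(\mu^{1/2})$. Primes denote derivatives in $s$.

If $|f''|\lesssim1$ on a bounded interval, then $|\{|f|\le a,\ |f'|\ge b\}|\lesssim a/b^2$ for $0<b\le1$, as one sees on subintervals of length $cb$. Apply this to $\Psi/L$ and $\Psi'/L$. It shows that the sets
\[
\{|\Psi|\le\mu^7L,\ |\Psi'|\ge\mu^3L\}\quad\text{and}\quad\{|\Psi'|\le\mu^3L,\ |\Psi''|\ge\mu L\}
\]
have measure $O(\mu)$. We are left with the set where $|\Psi|+|\Psi'|+|\Psi''|\lesssim\mu L$. Since $d\ne0,1$, we have the identity
\begin{align*}
\Psi-\frac{s_3+s_4}d\Psi'+\frac{s_3s_4}{d(d-1)}\Psi''&=\sum_{i=1}^4\vartheta_is_i^{d-2}(s_i-s_3)(s_i-s_4)\\
&=\vartheta_1s_1^{d-2}\,q(q-p)+\vartheta_2s_2^{d-2}\,q(q+p).
\end{align*}
For fixed $(y,s,p)$, the right side is a polynomial in $q$ of degree at most two. One of its coefficients has modulus $\gtrsim L|p|$. So it is $O(\mu L)$ only on a set of $q$ of measure $O((\mu/|p|)^{1/2})$. Integrating in $p$ finishes the proof.
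\end{proof}

\section{The multi-scale analysis: proof of Theorem \ref{high}}

\subsection{Polynomial growth in the Banach range}

The pairs with $\min(|k|,m)=n$ form two families:
\[
\text{(i)}\ \ m=n,\ |k|\ge n;\qquad\qquad\text{(ii)}\ \ |k|=n,\ m>n.
\]
Fix $s$ in the definition of $\Lambda_{k,m}$. Apply the Cauchy--Schwarz inequality along a family, then H\"older's inequality and \eqref{sq}. In family (i) the shifts are $O(2^n)$. In family (ii) the points $2^{-j_k}s$ and $2^{-l_k}\gamma_k(s)$ do not depend on $m$, so we remove them by translating the $f_i$. This proves the bound $(1+n)^CV$.

It remains to prove the bound $(1+n)^C2^{-cn}W$. We may assume that $n$ is large.

Let $\psi^\sharp$ be a bump equal to $1$ on a sufficiently large annulus, and put
\[
X(y)^2=\iint|\psi^\sharp_{l_k+m}(D_u)G(y+z,u)|^2\,w_{2^{-j_k}}(z)\,w_{2^{-l_k}}(u)\,dz\,du .
\]
The same use of \eqref{sq}, now from $L^4\times L^4$ to $L^2$, gives along each family
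\begin{equation}\label{X}
\sum\int X^2\lesssim(1+n)^CW .
\end{equation}

\subsection{An energy estimate}

Let $\lambda>0$ and $\alpha\ge1/\lambda$. Let $\pi_\nu$, $\nu\in\Z$, be a smooth partition of unity in frequency, formed by translates of one multiplier, with $\pi_\nu$ supported within $\lambda/50$ of $\xi_\nu=\nu\lambda/100$. Let $\pi_\nu'$ have multiplier $\varphi((\xi-\xi_\nu)/\lambda)$, where $\varphi=1$ on $\{\frac14\le|\eta|\le4\}$ and $\varphi$ is supported in $\{\frac18\le|\eta|\le8\}$. Define
\[
a_\nu^2=|\pi_\nu f_1|^2*w_\alpha,\qquad b_\nu^2=|\pi'_\nu f_2|^2*w_\alpha,\qquad Y_\sigma=\sum_{\nu:\ a_\nu,b_\nu\le\sigma}a_\nu^2b_\nu^2 .
\]
By Bessel's inequality, $\sum_\nu(|\pi_\nu g|^2+|\pi_\nu'g|^2)\lesssim|g|^2*w_{1/\lambda}$ pointwise. Hence
\begin{equation}\label{bessel}
\sum_\nu\big(\|\pi_\nu g\|_{L^2(w_\alpha)}^2+\|\pi'_\nu g\|^2_{L^2(w_\alpha)}\big)\lesssim\|g\|^2_{L^2(w_\alpha)} .
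\end{equation}
In particular $\sum_\nu(a_\nu^2+b_\nu^2)\lesssim1$.

\begin{lemma}[\textsf{Energy}]\label{energy}
Let $(\alpha_i,\lambda_i)$ satisfy $\alpha_i\lambda_i\ge1$, $\alpha_{i+1}\le\alpha_i$ and $\lambda_{i+1}\ge2\lambda_i$. Then, for every $\sigma>0$, the corresponding functions $Y_\sigma$ satisfy
\[
\sum_i\int Y_\sigma\lesssim\sigma^{4/3}W .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a monotone quantity.} Let $v_y=(f_1(y+\cdot),f_2(y+\cdot))$, a vector in $\mathcal H=L^2(w_\alpha)\oplus L^2(w_\alpha)$. Write $v\otimes v=\langle\cdot,v\rangle v$, and put
\[
A_\beta(y)=\int v_{y+z}\otimes v_{y+z}\,w_\beta(z)\,dz,\qquad\mathcal E(\alpha,\beta)=\int\tr A_\beta(y)^{4/3}\,dy .
\]
We have $\tr A_\beta=(|f_1|^2+|f_2|^2)*w_{\alpha+\beta}$, so $\mathcal E\lesssim W$.

The function $A\mapsto\tr A^{4/3}$ is convex on positive operators, and $A_{\beta+\beta'}=A_\beta*w_{\beta'}$. So $\mathcal E$ is nonincreasing in $\beta$. Next, $A_\beta(y)=\mathcal R\mathcal R^*$, where $\mathcal R:L^2(w_\beta)\to\mathcal H$ has kernel $(f_i(y+x+z))_{i=1,2}$. The operator $\mathcal R^*\mathcal R$ has the same nonzero eigenvalues. It is the convolution in $y$ of $w_\alpha$ with a positive operator-valued function that does not depend on $\alpha$. So $\mathcal E$ is nonincreasing in $\alpha$ as well.

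With $\beta_i=1/\lambda_i$, it follows that $\sum_i[\mathcal E(\alpha_i,\beta_i)-\mathcal E(\alpha_i,2\beta_i)]\lesssim W$.

Fix $y$, $\alpha$ and $\beta=1/\lambda$. Let $z$ be random with density $w_\beta$. Put $A=A_\beta(y+z)$ and $\bar A=\mathbb EA=A_{2\beta}(y)$. It suffices to show that
\begin{equation}\label{gap}
\mathcal G:=\mathbb E\tr A^{4/3}-\tr\bar A^{4/3}\gtrsim\sigma^{-4/3}Y_\sigma(y).
\end{equation}

\emph{Step 2: a lower bound for $\mathcal G$.} For self-adjoint $Q$, Young's inequality gives $\tr A^{4/3}\ge\frac43\tr(AQ)-\frac13\tr Q^4$. Take $Q=Q_0+\Xi$, where $Q_0=\bar A^{1/3}$ and $\Xi$ is random, self-adjoint and of finite rank, with $\mathbb E\Xi=0$. Expanding and using the Cauchy--Schwarz inequality,
\[
\tr Q^4\le\tr Q_0^4+4\tr(Q_0^3\Xi)+8\|Q_0\Xi\|_\HS^2+3\|\Xi^2\|_\HS^2.
\]
Also $Q_0^2\le\sigma^{4/3}+\sigma^{-2/3}\bar A$. Therefore
\begin{equation}\label{young}
\mathcal G\ge\tfrac43\mathbb E\tr(A\Xi)-C\,\mathbb E\big(\sigma^{4/3}\|\Xi\|_\HS^2+\sigma^{-2/3}\|\bar A^{1/2}\Xi\|_\HS^2+\|\Xi^2\|_\HS^2\big).
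\end{equation}

\emph{Step 3: the choice of $\Xi$.} Let $\mathcal N$ be a finite set of $\nu$ with $0<a_\nu,b_\nu\le\sigma$ at $y$, and put $Y=\sum_{\mathcal N}a_\nu^2b_\nu^2$. Define $e_\nu,e_\nu'\in\mathcal H$ by
\[
\langle(g_1,g_2),e_\nu\rangle=\langle\pi_\nu g_1,\pi_\nu f_1(y+\cdot)\rangle,\qquad\langle(g_1,g_2),e'_\nu\rangle=\langle\pi'_\nu g_2,\pi'_\nu f_2(y+\cdot)\rangle,
\]
with inner products on the right in $L^2(w_\alpha)$. Let $K=\sum_{\mathcal N}\langle\cdot,e_\nu\rangle e'_\nu$.

By \eqref{bessel}, $(e_\nu/a_\nu)$ and $(e_\nu'/b_\nu)$ are Bessel systems. Moreover,
\[
\langle\bar Ae_\nu',e_\nu'\rangle\le b_\nu^2\,(|\pi_\nu'f_2|^2*w_{\alpha+2\beta})(y)\lesssim b_\nu^4,
\]
and likewise $\langle\bar Ae_\nu,e_\nu\rangle\lesssim a_\nu^4$. Hence
\[
\|K\|\lesssim\sigma^2,\qquad\|K\|_\HS^2\lesssim Y,\qquad\|\bar A^{1/2}K\|_\HS^2\lesssim\sum_{\mathcal N}a_\nu^2\langle\bar Ae_\nu',e_\nu'\rangle\lesssim\sigma^2Y,
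\]
and the same bounds hold for $K^*$.

The function $z\mapsto\langle Kv_{y+z},v_{y+z}\rangle$ equals $Y$ at $z=0$. Its spectrum lies in the annulus $\lambda/10\le|\eta|\le10\lambda$. Choose an even real $k$ such that $\hat k(\lambda\,\cdot)$ is a fixed bump and $\hat k\,\widehat{w_\beta}=1$ on this annulus. Then $\zeta=k/w_\beta$ is $O(1)$, and $\mathbb E\zeta(z)=0$. Put $\Xi=t\zeta(z)(K+K^*)$ with $t>0$. We get
\[
\mathbb E\tr(A\Xi)=2t\operatorname{Re}\int\langle Kv_{y+z},v_{y+z}\rangle\,(k*w_\beta)(z)\,dz=2tY .
\]
So \eqref{young} gives $\mathcal G\ge\frac83tY-C(t^2\sigma^{4/3}+t^4\sigma^4)Y$. Taking $t=c\sigma^{-4/3}$ with $c$ small proves \eqref{gap}.
\end{proof}

\subsection{Exponential decay}

For the pair $(k,m)$, take $\alpha=2^{-j_k}$ and $\lambda=2^{j_k+m}$. Lemma \ref{energy} applies along each of the two families. With $\sigma$ a large constant, it also bounds $Y=\sum_\nu a_\nu^2b_\nu^2$. Let $L=2^{n/3}$. We claim that, for $0<\sigma<1$,
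\begin{equation}\label{claim}
|\Lambda_{k,m}|\lesssim\int\big(Y_\sigma^{1/2}+L^{-c}\sigma^{-2}Y^{1/2}\big)X .
\end{equation}
Given this, Lemma \ref{energy}, \eqref{X} and the Cauchy--Schwarz inequality bound the sum along each family by $(1+n)^C(\sigma^{2/3}+L^{-c}\sigma^{-2})W$. The choice $\sigma=L^{-c/3}$ then completes the proof of Theorem \ref{high}.

To prove \eqref{claim}, dilate so that $\alpha=1$. Then $\lambda=2^m$ and $2^{-l_k}=\epsilon$. We have $\psi_m(D_s)F=\sum_\nu F_\nu$, where
\[
F_\nu=\psi_m(D_s)\big[\pi_\nu f_1(y-s)\,\pi'_\nu f_2(y+s)\big].
\]
Let $\chi=\chi_0^2$, where $\chi_0$ is a real Schwartz function with spectrum in $[-1,1]$ and $\int\chi=1$. Insert $1=\int\chi(y-y_0)\,dy_0$ in $\Lambda_{k,m}$. It suffices to bound the term at each $y_0$ by the integrand of \eqref{claim}, and we may take $y_0=0$. This term is $\sum_\nu\mathcal I_\nu$, where
\[
\mathcal I_\nu=\iint\chi(y)F_\nu(y,s)\,(\tilde\psi_{l_k+m}(D_u)G)(y,\epsilon\gamma(s))\,\rho(s)\,ds\,dy .
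\]

\emph{The $\nu$ with $a_\nu,b_\nu\le\sigma$.} The spectrum of $\chi_0F_\nu$ in $y$ lies within $O(\lambda)$ of $2\xi_\nu$. So these functions are almost orthogonal in $L^2(dy\,|\rho|ds)$, and their norms are $O(a_\nu b_\nu)$. By the Cauchy--Schwarz inequality, these $\nu$ contribute $O(Y_\sigma^{1/2}X)$.

\emph{The remaining $\nu$.} There are $O(\sigma^{-2})$ of them. The frequencies of $f_3,f_4$ that contribute to $\mathcal I_\nu$ satisfy $\xi_3+\xi_4=-2\xi_\nu+O(\lambda)$ and $|3\xi_3+\xi_4|\sim\lambda/\epsilon$. As $\epsilon$ is small, this means
\[
|\xi_3-\xi_\nu|\sim\lambda/\epsilon,\qquad\xi_4+3\xi_\nu=-(\xi_3-\xi_\nu)+O(\lambda).
\]
Cut the range of $\xi_3$ into $O(1)$ short intervals. This replaces $G$ by a sum of $O(1)$ products $g_3(y-3u)g_4(y-u)$, where $g_3,g_4$ are smooth projections of $f_3,f_4$ onto intervals of length $c\lambda/\epsilon$. On the spectrum of each product, $|3\xi_3+\xi_4|\sim\lambda/\epsilon$. So each product is a smooth projection of $\psi^\sharp_{l_k+m}(D_u)G$, and its $\|\cdot\|_*$ norm is $O(X)$.

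Let $g_1=\pi_\nu f_1$ and $g_2=\pi_\nu'f_2$. The two multipliers $\psi_m(D_s)$ and $\tilde\psi_{l_k+m}(D_u)$ are rapidly decaying averages of translations, at scales $1/\lambda$ and $\epsilon/\lambda$. Multiplying $g_1,g_2,g_3$ by $e^{-\ii\xi_\nu x}$ and $g_4$ by $e^{3\ii\xi_\nu x}$ leaves the product of the four functions unchanged. Proposition \ref{smooth} therefore applies to each translate, and gives
\[
|\mathcal I_\nu|\lesssim L^{-c}\min(a_\nu,b_\nu)X\le L^{-c}\sigma^{-1}a_\nu b_\nu X .
\]
By the Cauchy--Schwarz inequality, the sum over these $\nu$ is $O(L^{-c}\sigma^{-2}Y^{1/2}X)$. This proves \eqref{claim}, and with it Theorems \ref{high} and \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BD} L. Becker and P. Durcik, \emph{The shifted bilinear Hilbert transform}, arXiv:2603.20173.

\bibitem{BBL} C. Benea, F. Bernicot and V. Lie, \emph{On a hybrid trilinear Hilbert transform}, arXiv:2611.02167.

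\bibitem{BBLV} C. Benea, F. Bernicot, V. Lie and M. Vitturi, \emph{The non-resonant bilinear Hilbert--Carleson operator}, arXiv:2106.09697.

\bibitem{Bo} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989).

\bibitem{CDR} M. Christ, P. Durcik and J. Roos, \emph{Trilinear smoothing inequalities and a variant of the triangular Hilbert transform}, Adv. Math. 390 (2021).

\bibitem{CDO} A. Culiuc, F. Di Plinio and Y. Ou, \emph{Domination of multilinear singular integrals by positive sparse forms}, J. Lond. Math. Soc. 98 (2018).

\bibitem{DTT} C. Demeter, T. Tao and C. Thiele, \emph{Maximal multilinear operators}, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{DT} Y. Do and C. Thiele, \emph{$L^p$ theory for outer measures and two themes of Lennart Carleson united}, Bull. Amer. Math. Soc. 52 (2015).

\bibitem{Du} P. Durcik, \emph{An $L^4$ estimate for a singular entangled quadrilinear form}, Math. Res. Lett. 22 (2015).

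\bibitem{DKST} P. Durcik, V. Kova\v c, K. A. \v Skreb and C. Thiele, \emph{Norm variation of ergodic averages with respect to two commuting transformations}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{Ga} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{HL} B. Hu and V. Lie, \emph{On the curved trilinear Hilbert transform}, arXiv:2308.10706.

\bibitem{Ja} S. Janson, \emph{On interpolation of multi-linear operators}, in Function Spaces and Applications, Lecture Notes in Math. 1302, Springer, 1988.

\bibitem{Ko} V. Kova\v c, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. 28 (2012).

\bibitem{La} M. Lacey, \emph{The bilinear maximal functions map into $L^p$ for $2/3<p\le1$}, Ann. of Math. 151 (2000).

\bibitem{LT1} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. 146 (1997).

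\bibitem{LT2} M. Lacey and C. Thiele, \emph{On Calder\'on's conjecture}, Ann. of Math. 149 (1999).

\bibitem{MTT} C. Muscalu, T. Tao and C. Thiele, \emph{$L^p$ estimates for the biest II. The Fourier case}, Math. Ann. 329 (2004).

\bibitem{OA} OpenAI, \emph{The maximal triangular Hilbert transform at the symmetric point}, preprint, September 2026, github.com/openai/math.

\end{thebibliography}

\end{document}
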